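\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Wi}{\mathrm{Wi}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}

\title{Borel summable solutions of inhomogeneous differential equations having multiple or coalescing turning points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particular solutions are constructed for second-order inhomogeneous differential equations with a large parameter and any number of turning points, which may be multiple and may coalesce in any manner. They are represented exactly by generalised Scorer functions and slowly varying coefficient functions. The expansions of the coefficient functions are Borel summable in unbounded domains containing all the turning points, with factorial error bounds that are uniform in the positions of those points. The condition placed on the forcing term is necessary as well as sufficient, and the nearest singularity of the forcing term determines the rate of divergence exactly. Under purely local hypotheses, optimal truncation gives exponentially small errors near a multiple turning point or a small cluster.
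\end{abstract}

\noindent\textbf{Key words.} Turning point theory, Scorer functions, Borel summability, uniform asymptotic expansions, WKB methods

\noindent\textbf{AMS subject classifications.} 34E20, 34M60, 34E05, 40G10

\section{Introduction}

This paper concerns particular solutions of
\begin{equation}\label{ode}
Lw:=\frac{d^2w}{d\zeta^2}-\{u^2P(\zeta)+\psi(\zeta)\}w=p(\zeta),\qquad
P(\zeta)=\zeta^n+\sum_{l=0}^{n-1}P_l\zeta^l ,
\end{equation}
where $u$ is large, $n\ge1$, and $\psi$ and $p$ are analytic and independent of $u$. The zeros of $P$ are the turning points, and nothing is assumed about their multiplicities or their separation. An equation with leading term $u^2f(z)$ takes this form after a Liouville transformation, both near a zero of $f$ of order $n$ and near a cluster into which such a zero splits (Remark~\ref{liouville}).

For one simple turning point, Dunster \cite[Thm.~5.1]{D20}, following Olver \cite[Chap.~11]{O97} and Baldwin \cite{B91}, expressed three fundamental particular solutions as
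\begin{equation}\label{dunster}
w^{(j,k)}=\gamma(u)\bigl\{\Wi^{(j,k)}(u^{2/3}\zeta)\mathcal A+{\Wi^{(j,k)}}'(u^{2/3}\zeta)\mathcal B\bigr\}+\cG .
\end{equation}
Here the $\Wi^{(j,k)}$ are rotated Scorer functions, and $\mathcal A,\mathcal B,\cG$ are slowly varying. He approximated $\gamma$ and $\cG$ to each fixed algebraic order in $u$. The dependence of the errors on the order was not studied.

More is known when $p=0$. Formal reductions to a polynomial comparison equation are in \cite{HR67,LK70}, and local analytic versions at a multiple turning point are due to Sibuya \cite{S74} and Hulek \cite{H15}. Two coalescing turning points are treated in \cite{O75,D25}. Borel summability was proved away from turning points by Dunster, Lutz and Sch\"afke \cite{DLS93} and Nemes \cite{N21}. Kamimoto and Koike \cite{KK11} proved it for the transformation to Airy's equation, and Sasaki \cite{Sa13} treated the transformation to Weber's equation for two turning points joined by a Stokes line. For $p\ne0$ and polynomial coefficients, Koike and Takei \cite{KT13} gave a summability criterion for the formal particular solution, whose terms are singular at the turning points. We know of no earlier summability result for \eqref{dunster}, and of no counterpart of \eqref{dunster} for a general cluster.

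Our main result, Theorem~\ref{main}, extends \eqref{dunster} to every $P$. The representation is exact, every coefficient function in it is the Borel sum of its expansion, and the error after $N$ terms is bounded by a multiple of $(2N)!/(\delta|u|)^{2N}$, uniformly as turning points coalesce. The hypothesis on $p$ is that it be analytic and of exponential type, in the Liouville variable, in strips leading from the turning points to infinity. Theorem~\ref{converse} shows that this hypothesis is necessary, and gives the exact rate of divergence.

The strips are a stronger geometric requirement than the progressive paths of \cite{D20}. Without them we do not obtain an exact representation, but Theorem~\ref{local} gives one with an exponentially small error. Our constants are effective but are not evaluated. For $n\geq2$ the error bounds carry a weight that grows at infinity.

The proofs take place in the Borel plane, where, as in \cite{DLS93,N21}, one has wave propagation away from the turning points. We remove the poles at the turning points by polynomial corrections, a device familiar from the theory of overstability \cite{CRSS00}. The corrected wave equation is solved for a short time, and is then continued by the functional equation of cosine families \cite{F85}. The form of Theorem~\ref{converse} is modelled on the criterion of Lutz, Miyake and Sch\"afke for the heat equation \cite{LMS99}.

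In Section~\ref{sec:formal} we define the domains and the formal expansions, and in Section~\ref{sec:borel} we continue their Borel transforms. The generalised Scorer functions are introduced in Section~\ref{sec:scorer}. The main results are in Section~\ref{sec:close}, and Section~\ref{sec:ex} gives two examples.

\section{Domains and formal solutions}\label{sec:formal}

Fix $\rho>0$ such that
\begin{equation}\label{rho}
\sum_{l=0}^{n-1}|P_l|\rho^{\,l-n}\le\tfrac12 ,
\end{equation}
and let $D$ be the disc $|\zeta|<\rho$, with boundary $\Gamma$. All constants below depend on $P$ only through $n$ and $\rho$. Put $\rho_0=(2/3)^{1/n}\rho$, and take $\rho_0<\rho_1<\rho_2<\rho_3<\rho$ equally spaced. For $|\zeta|\ge\rho_0$ we have $\sum|P_l||\zeta|^{l-n}\le\frac34$, so that $\frac14\le|P/\zeta^n|\le\frac74$.

\subsection{Domains}

Let $\xi=\int P^{1/2}d\zeta$. Lengths, straight segments and normals refer to the variable $\xi$, and ``horizontal'' means that $\Im\xi$ is constant. The distance of $\zeta$ from $D$ is denoted by $d=d(\zeta)$. Clearly $1+|\zeta|\le C(1+d)$.

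\begin{lemma}\label{geom}
The outward normals to $\Gamma$ cover $|\zeta|\ge\rho$ simply. There are exactly $n+2$ points $\zeta_j\in\Gamma$ at which $\Gamma$ is horizontal. The normals at these points cut $|\zeta|\ge\rho$ into $n+2$ pieces. Each piece is mapped by $\xi$ one-to-one onto a plane region bounded by a strictly convex arc and two vertical rays.
\end{lemma}

\begin{proof}
Let $\vartheta=1+\zeta P'/(2P)$. The zeros of $P$ lie in $D$, so $\Re\vartheta>1$ for $|\zeta|\ge\rho$. The normal to $\Gamma$ has direction $\varphi=\arg(\zeta P^{1/2})$, and $d\varphi/d\arg\zeta=\Re\vartheta$. Thus $\Gamma$ is strictly convex, and $\varphi$ increases by $(n+2)\pi$ around it.

On a straight line with arc length $\ell$, the function $q=d\log\zeta/d\ell$ satisfies $dq/d\ell=-\vartheta q^2$. Hence $\Re q$ is increasing wherever it vanishes outside $D$. It follows that $|\zeta|$ increases along each normal, which therefore exists for all $\ell\ge0$. The normals define a local isometry into $|\zeta|\geq\rho$ from a half-cylinder with the complete metric $d\ell^2+(\varrho(\varphi)+\ell)^2d\varphi^2$, where $\varrho$ is the radius of curvature. This map is a covering. Each point of $\Gamma$ has one preimage, so it is a bijection. The pieces correspond to $(j-\frac12)\pi\le\varphi\le(j+\frac12)\pi$.
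\end{proof}

We treat two cases together, by setting
\[
\nu(t)=|\Im t|\quad\text{(\emph{strip case})},\qquad \nu(t)=|t|\quad\text{(\emph{disc case})}.
\]
For $\zeta$ in one of the pieces, let $\lambda(\zeta)$ be the minimum of $\nu(\xi(\zeta)-\xi')$ over $\xi'$ on the arc of that piece. Let $\lambda=0$ in $D$. The minimising point $\xi'$ is unique and depends continuously on $\zeta$, and the segment from it to $\zeta$ lies in the piece. In the disc case this segment is a normal and $\lambda=d$. In the strip case it is horizontal or starts at an end of the arc. Define
\[
Z_r=\{\zeta:\lambda(\zeta)<r\},\qquad \Omega_r=\{(\zeta,t):\lambda(\zeta)+\nu(t)<r\}\qquad(r>0).
\]
In the strip case $Z_r$ consists of a neighbourhood of $D$ and $n+2$ horizontal half-strips. For example, if $P=\zeta^n$ and $\xi=2\zeta^{(n+2)/2}/(n+2)$, then $Z_r$ is $|\Im\xi|<r+\xi(\rho)$ in the strip case, and $|\xi|<r+\xi(\rho)$ in the disc case.

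Two properties are immediate from the definition.
\begin{itemize}
\item[(a)] $\lambda$ is nondecreasing along normals. Thus $Z_r$ contains the normal segment from $\Gamma$ to each of its points outside $D$, and is simply connected.
\item[(b)] Along a segment on which $\xi$ changes by $t$, $\lambda$ changes by at most $\nu(t)$.
\end{itemize}
Fix $\delta_0>0$ so small that the $\xi$-disc of radius $\delta_0$ about any point with $|\zeta|\ge\rho_2$ exists and lies in $|\zeta|>\rho_1$. On such a disc, $|P|$ and $e^{d}$ vary by bounded factors.

Our hypothesis is the following, where $K$, $\kappa$ and $R$ are positive.
\begin{equation}\tag{$\mathrm H_R$}\label{H}
\psi,\ p\ \text{ are analytic in } Z_R,\qquad |\psi|\le K(1+|\zeta|)^n,\qquad |p|\le Ke^{\kappa d}.
\end{equation}
In the disc case the inequalities are automatic after decreasing $R$. We fix $R'<R$, and write $C$ and $\omega$ for constants depending only on $n,\rho,K,\kappa,R,R'$. Let $H_r$ be the space of analytic functions on $Z_r$ with finite norm
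\[
\|y\|_r=\sup_{Z_r}|y|/m,\qquad m(\zeta)=(1+|\zeta|)^ne^{\kappa d(\zeta)} .
\]

\subsection{Coefficient functions}

In estimates for the polynomials $a$ and $c$ below, $|a|$ and $|c|$ denote the largest moduli of their coefficients. Primes denote $\zeta$-derivatives.

\begin{lemma}\label{division}
Let $x$ and $y$ be analytic in $D$. There are unique functions $b,G$ analytic in $D$, and unique polynomials $a,c$ with $\deg a\le n-2$ and $\deg c\le n-1$, such that
\begin{equation}\label{div}
x=2Pb'+P'b+a,\qquad y=PG-c .
\end{equation}
If $x,y\in H_r$, then $b$ and $G$ are analytic in $Z_r$ and, with $C$ independent of $r$,
\begin{gather*}
|a|\le C\|x\|_r,\qquad |c|\le C\|y\|_r,\qquad |G|\le C\|y\|_re^{\kappa d},\\
(1+|\zeta|)^{n/2}|b|+|b'|+\Bigl|\int_0^\zeta qb\,d\zeta\Bigr|\le C\|x\|_re^{\kappa d}
\end{gather*}
for every analytic $q$ with $|q|\le(1+|\zeta|)^n$ in $Z_r$.
\end{lemma}

\begin{proof}
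The polynomial $c$ is given by Hermite's interpolation formula
\[
c(\zeta)=-\frac1{2\pi i}\oint_{|z|=\rho_0}\frac{P(z)-P(\zeta)}{z-\zeta}\,\frac{y(z)}{P(z)}\,dz .
\]
This bounds $c$, and hence $G=(y+c)/P$ for $|\zeta|\ge\rho_1$. The maximum principle bounds $G$ inside.

For the first equation use the norm $\sum|x_k|\rho_1^k$ on Taylor series. The map
\begin{equation}\label{M0}
(b,a)\mapsto2\zeta^nb'+n\zeta^{n-1}b+a=a+\sum_{k\ge0}(2k+n)b_k\zeta^{k+n-1}
\end{equation}
is a bijection onto the series of finite norm, and we give $(b,a)$ the norm of its image. The term $P_l\zeta^l$ of $P$ contributes $\sum_k(2k+l)P_lb_k\zeta^{k+l-1}$. So the remaining terms form an operator of norm at most $\sum|P_l|\rho_1^{l-n}\le\frac34$. A Neumann series gives existence, uniqueness, and bounds for $a$ and for $b$ in $|\zeta|\le\rho_1$.

The linear equation for $b$ has no singularity in $|\zeta|\ge\rho_0$, so $b$ continues to $D$, and by (a) to $Z_r$. With $\beta=P^{1/2}b$ we have
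\begin{equation}\label{beta}
d\beta/d\xi=(x-a)/(2P),\qquad qb\,d\zeta=(q/P)\beta\,d\xi .
\end{equation}
Integrate these radially from $|\zeta|=\rho_1$ to $\Gamma$, and then along a normal. Since $\int_0^de^{\kappa\ell}d\ell\le e^{\kappa d}/\kappa$, this bounds $b$ and the integral. Finally $b'=(x-a-P'b)/(2P)$ for $|\zeta|\geq\rho_1$, and the maximum principle applies inside.
\end{proof}

\begin{remark}\label{liouville}
The map \eqref{M0} is the derivative of $(\eta,P)\mapsto P(z+\eta)(1+\eta')^2$ at $(0,z^n)$, when $P_{n-1}=0$. By the inverse function theorem, every $f$ close to $z^n$ on a disc therefore satisfies $f\,dz^2=P(\zeta)\,d\zeta^2$ on a smaller disc, with $\zeta=z+\eta(z)$ conformal. This is a known normal form \cite{KL93}. The substitution $w\mapsto(d\zeta/dz)^{1/2}w$ then brings $d^2w/dz^2-(u^2f+g)w=p$ to the form \eqref{ode}.
\end{remark}

We compare \eqref{ode} with the polynomial equation
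\begin{equation}\label{model}
Y''=QY+c,\qquad Q=u^2P+a,\qquad c=\sum_{l=0}^{n-1}\gamma_l(u)\zeta^l,
\end{equation}
where $a=a(u,\zeta)$ has degree at most $n-2$ in $\zeta$ (so $a=0$ if $n=1$). If $Y$ solves \eqref{model}, differentiation gives
\begin{equation}\label{identity}
L(AY+BY'+\cG)-p=E_1Y+E_2Y'+E_3,
\end{equation}
where
\begin{align*}
E_1&=A''+2QB'+Q'B+(a-\psi)A,\\
E_2&=2A'+B''+(a-\psi)B,\\
E_3&=L\cG+(A+2B')c+Bc'-p .
\end{align*}
Put
\begin{equation}\label{ABG}
A=1+\frac{\alpha}{u^2},\qquad B=\frac b{u^2},\qquad \cG=\frac G{u^2},\qquad
\alpha=-\tfrac12b'-\tfrac12\int_0^\zeta(a-\psi)b\,d\zeta .
\end{equation}
Then $E_2=0$. In terms of the functions $x,y$ of \eqref{div}, the equations $E_1=E_3=0$ read
\begin{equation}\label{system}
\begin{aligned}
x&=\psi+u^{-2}\bigl\{\tfrac12b'''+\tfrac12((a-\psi)b)'-2ab'-a'b-(a-\psi)\alpha\bigr\},\\
y&=-p+u^{-2}\bigl\{G''-\psi G+(\alpha+2b')c+bc'\bigr\}.
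\end{aligned}
\end{equation}
By Lemma~\ref{division}, this system determines unique formal series $F=\sum_{s\ge0}F_su^{-2s}$ for $F=a,b,\alpha,c,G$. We call these \emph{the five series}. Their coefficients are analytic at the turning points. The Borel transform of $F$ is
\[
\hat F(\zeta,t)=\sum_{s\ge1}F_s(\zeta)\frac{t^{2s-1}}{(2s-1)!},
\]
and its Borel sum, when this exists, is $F_0+\int_0^\infty e^{-ut}\hat F\,dt$.

\section{Continuation of the Borel transforms}\label{sec:borel}

Let $\Phi_0=(4PP''-5P'^2)/(16P^3)$, which is $\cO(\zeta^{-n-2})$. Away from the turning points we have, with $\beta=P^{1/2}b$,
\begin{equation}\label{LG}
w''=P^{3/4}(\partial_\xi^2-\Phi_0)(P^{1/4}w),\qquad
b'''=P\{\beta_{\xi\xi\xi}-4\Phi_0\beta_\xi-2(\partial_\xi\Phi_0)\beta\}.
\end{equation}
The first identity is the Liouville transformation. The second follows from it, since both sides have the same leading term and annihilate products of solutions of $w''=0$.

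For $(k,\mu)=(\frac12,1)$ and $(k,\mu)=(1,\frac34)$ define
\[
\cD y=P^{\mu}\partial_\xi^2(P^{-\mu}y),\qquad \Lambda y=k^2(\cD y-Jy).
\]
Here $\cD$ is a differential operator with rational coefficients, and $Jy$ is the sum of the principal parts of $\cD y$ at the turning points. Thus $\Lambda y$ is analytic at those points. Writing $|y|_r=\sup_{|\zeta|<r}|y|$, we have
\begin{equation}\label{J}
Jy(\zeta)=\frac1{2\pi i}\oint_{|z|=\rho_0}\frac{\cD y(z)}{\zeta-z}\,dz,\qquad
|Jy(\zeta)|\le\frac{C|y|_{\rho_1}}{1+|\zeta|}\qquad(|\zeta|\ge\rho_1).
\end{equation}
On a pair $X=(x,y)$, the operator $\Lambda$ acts with the first choice of $(k,\mu)$ on $x$ and the second on $y$.

\begin{lemma}\label{pert}
Under \eqref{H}, the system \eqref{system} has the form
\begin{equation}\label{abstract}
X=X_0+u^{-2}\{\Lambda X+\cN(X)\},\qquad X_0=(\psi,-p).
\end{equation}
Here $\cN$ is a sum of linear, bilinear and trilinear maps, each of norm at most $C$ on $H_r^2$ for $0<r\le R'$. Moreover $X_1=\Lambda X_0+\cN(X_0)$ satisfies $\|X_1\|_{R'}\le C$.
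\end{lemma}

\begin{proof}
All terms of $\cN$ are analytic, so by the maximum principle it suffices to estimate them for $|\zeta|\ge\rho_2$. From \eqref{beta} and \eqref{LG},
\begin{align*}
\tfrac12b'''-\Lambda x&=\tfrac14Jx-\tfrac14\cD a-\Phi_0(x-a)-P\Phi_0'b,\\
G''-\Lambda y&=Jy+\cD c-\Phi_0(y+c).
\end{align*}
By Lemma~\ref{division} and \eqref{J}, these are bounded linear maps of $x$ and $y$. Cauchy's inequality on $\xi$-discs, with (b), gives $|\psi'|\le C|P|^{3/2}$ in $Z_{R'}$. Every other term in \eqref{system} is then the product of one of $P^{1/2}b$, $b'$, $\alpha$, $G$, which are $\cO(e^{\kappa d})$, and a factor that is $\cO(P)$. Lemma~\ref{division} gives the multilinear bounds. The bound for $\Lambda X_0$ also follows from Cauchy's inequality on $\xi$-discs.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{cosine}
For $y\in H_r$ the series $\cC(t)y=\sum_{s\ge0}t^{2s}\Lambda^sy/(2s)!$ continues analytically to $\Omega_r$. With constants independent of $r$,
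\begin{equation}\label{cosbound}
\|\cC(t)y\|_{r-\nu(t)}\le Ce^{\omega|t|}\|y\|_r .
\end{equation}
\end{lemma}

\begin{proof}
We first take $t$ small. By \eqref{J}, Cauchy's inequality and the maximum principle,
\[
|\Lambda y|_{r_1}\le C(r_2-r_1)^{-2}|y|_{r_2}\qquad(\rho_1\le r_1<r_2\le\rho).
\]
Using $s$ equal steps from $\rho$ to $\rho_3$ gives $|\Lambda^sy|_{\rho_3}\le(Cs^2)^s|y|_\rho\le C_1^s(2s)!\,|y|_\rho$. Decrease $\delta_0$ so that $C_1\delta_0^2\le\frac12$. The series then converges for $|\zeta|<\rho_3$ and $|t|<\delta_0$, to a function $V$ bounded by $2|y|_\rho$. In particular $JV(\zeta,t)$ is defined by \eqref{J} for all $|\zeta|\ge\rho_1$.

For $(\zeta,t)\in\Omega_r$ with $|\zeta|>\rho_2$ and $|t|<\delta_0$, put $v=P^{-\mu}y$ and consider d'Alembert's formula
\begin{equation}\label{dalembert}
\tilde V=P^\mu\Bigl\{\frac{v(\xi+kt)+v(\xi-kt)}2-\frac k2\int_0^t\!\int_{\xi-k(t-t')}^{\xi+k(t-t')}(P^{-\mu}JV)(\xi',t')\,d\xi'\,dt'\Bigr\}.
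\end{equation}
The segments involved lie in $Z_r\cap\{|\zeta|>\rho_1\}$, by (b) and the choice of $\delta_0$. The expression does not depend on the branches of $\xi$ and $P^\mu$, so it is analytic and single-valued. It is bounded by $C\|y\|_rm(\zeta)$, since $m$ and $|P|$ vary by bounded factors on the segments, and $m\ge(1+|\zeta|)^{-1}$.

Now $\tilde V_{tt}=k^2(\cD\tilde V-JV)$, with $\tilde V=y$ and $\tilde V_t=0$ at $t=0$. By induction, the Taylor series of $\tilde V$ in $t$ is $\sum t^{2s}\Lambda^sy/(2s)!$. For fixed $\zeta$ the set of admissible $t$ is convex and contains $0$, so $\tilde V=V$ where both are defined. We have shown that, for some $C_2\ge1$,
\begin{equation}\label{short}
\|\cC(t)y\|_{r-\nu(t)}\le C_2\|y\|_r\qquad(|t|<\delta_0).
\end{equation}
Being bounded and pointwise analytic, $\cC(t)$ is an analytic function of $t$ with values in the bounded operators from $H_r$ to $H_{r'}$, for $\nu(t)<r-r'$ and $|t|<\delta_0$.

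For general $t$, let $T_N$ be the Chebyshev polynomial of degree $N$. Each application of $\cC(t/N)$ reduces $r$ by $\nu(t)/N$. Hence $T_N(\cC(t/N))y$ is analytic on $\Omega_r\cap\{|t|<N\delta_0\}$. The power series identity $T_N(\cosh(z/N))=\cosh z$ shows that its Taylor series at $t=0$ is that of $\cC(t)y$. These functions therefore agree for different $N$, and give the required continuation. The moduli of the coefficients of $T_N$ sum to at most $3^N$. So \eqref{short} gives the bound $(3C_2)^N\|y\|_r$, and we take $N=\lfloor|t|/\delta_0\rfloor+1$.
\end{proof}

\begin{theorem}\label{borel}
Assume \eqref{H}, in either case, and let $R'<R$. The Borel transforms of the five series, and of $b'$, converge near $t=0$ and continue analytically to $\Omega_{R'}$, where
\begin{equation}\label{borelbound}
|\hat F(\zeta,t)|\le Ce^{\kappa d(\zeta)+\omega|t|}.
\end{equation}
\end{theorem}

\begin{proof}
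Write $\cN(X_0+X)-\cN(X_0)=\sum_{q=1}^3\cN_q(X,\dots,X)$, where $\cN_q$ is $q$-linear and bounded as in Lemma~\ref{pert}. Let $\cN_q^*$ be the corresponding convolution product in $t$, taken along straight segments. The Borel transform of \eqref{abstract} is
\begin{equation}\label{boreleq}
\hat X_{tt}=\Lambda\hat X+\sum_{q=1}^3\cN_q^*(\hat X,\dots,\hat X),\qquad \hat X(0)=0,\quad\hat X_t(0)=X_1 ,
\end{equation}
and this determines the Taylor coefficients of $\hat X$ uniquely. The operator $\cS(t)=\int_0^t\cC(t')\,dt'$ also satisfies a bound of the form \eqref{cosbound}. Define
\[
V_1=\cS(t)X_1,\qquad
V_{j+1}=\int_0^t\cS(t-t')\sum_{q=1}^3\ \sum_{j_1+\dots+j_q=j}\cN_q^*(V_{j_1},\dots,V_{j_q})(t')\,dt' .
\]
For $t'$ on the segment $[0,t]$ we have $\nu(t')+\nu(t-t')=\nu(t)$ and $|t'|+|t-t'|=|t|$. By induction, each $V_j$ is therefore analytic on $\Omega_{R'}$, and
\[
\|V_j(t)\|_{R'-\nu(t)}\le\phi_j\,e^{\omega|t|}\frac{|t|^{j-1}}{(j-1)!}.
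\]
Here $\phi=\sum_{j\geq1}\phi_jz^j$ solves $\phi=Cz(1+\phi+\phi^2+\phi^3)$. By the implicit function theorem $\phi_j\le C_3^j$. Thus $\sum V_j$ converges, with norm at most $C_3e^{(\omega+C_3)|t|}$. Its Taylor series satisfies \eqref{boreleq}, so the sum is $\hat X$.

The series $a,b,b',c,G$ are linear in $X$, and $\alpha$ is the sum of a linear and a bilinear expression. Lemma~\ref{division} now gives \eqref{borelbound}, after increasing $\omega$.
\end{proof}

\section{Generalised Scorer functions}\label{sec:scorer}

Let $\cL_j$ be the horizontal line tangent to $\Gamma$ at $\zeta_j$, parametrised by $\xi=\xi(\zeta_j)+\tau$ with $\tau\in\mathbb R$. By Lemma~\ref{geom} it lies in $|\zeta|\ge\rho$, and $d\le|\tau|$ on it. In the strip case $\lambda=0$ on $\cL_j$. By \eqref{LG}, the function $U=P^{1/4}w$ satisfies on $\cL_j$
\begin{equation}\label{line}
U_{\tau\tau}=(u^2+\Phi)U+f,\qquad \Phi=\Phi_0+\psi/P,\quad f=P^{-3/4}p .
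\end{equation}

\begin{lemma}\label{green}
Let $\Phi$ and $f$ be continuous on $\mathbb R$, with $|\Phi|\le K_1$ and $|f|\le\varpi$, where $\log\varpi$ has Lipschitz constant $\kappa_1$. If $\Re u\ge\kappa_1+K_1+1$, then $U_{\tau\tau}=(u^2+\Phi)U+f$ has exactly one solution that is $\cO(\varpi)$. It satisfies $|U|\le\varpi$ and $|U_\tau|\le\varpi$.
\end{lemma}

\begin{proof}
No nonzero combination of $e^{\pm u\tau}$ is $\cO(\varpi)$. So for $U=\cO(\varpi)$ the equation is equivalent to
\[
U(\tau)=-\frac1{2u}\int_{-\infty}^{\infty}e^{-u|\tau-\tau'|}(\Phi U+f)(\tau')\,d\tau' .
\]
In the norm $\sup|U|/\varpi$, the kernel and its $\tau$-derivative both define operators of norm at most $1/(K_1+1)$. The contraction principle gives the result.
\end{proof}

Apply this with $\psi=a$, $p=\zeta^l$ and $\varpi=C(1+|\tau|)$. When $a$ is bounded and $\Re u$ is large, we find that
\begin{equation}\label{scorer}
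Y''=(u^2P+a)Y+\zeta^l\qquad(0\le l\le n-1)
\end{equation}
has exactly one solution of at most polynomial growth on $\cL_j$. We call this entire function the \emph{generalised Scorer function} $\Wi_l^{(j)}(u,\zeta;a)$. On bounded parts of $\cL_j$, it and its derivative are bounded and Lipschitz in $a$, uniformly in $u$. The Lipschitz bound follows by applying Lemma~\ref{green} to a difference.

For $P=\zeta$ these are the three functions $u^{-4/3}\Wi^{(j,k)}(u^{2/3}\zeta)$ of \cite[Sect.~4]{D20}. For instance, the line that crosses the negative axis gives $\pi u^{-4/3}\mathrm{Hi}(u^{2/3}\zeta)$. For $n=2$ they solve inhomogeneous Weber equations (cf.\ \cite{D21}). For $P=\zeta^n$ and $a=0$ they reduce to Lommel functions.

Next assume \eqref{H} in the strip case, so that $\Phi$ is bounded on $\cL_j$. For large $\Re u$, Lemma~\ref{green} shows that \eqref{ode} has a solution $w^{(j)}$ with $P^{1/4}w^{(j)}=\cO(e^{\kappa|\tau|})$ on $\cL_j$. It is unique even among solutions with $P^{1/4}w=\cO(e^{2\kappa|\tau|})$. These $n+2$ functions are the \emph{fundamental solutions}. For $n=1$ they are those of \cite{D20}, whenever the $\cL_j$ serve as the progressive paths there.

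\section{Solutions close to the turning points}\label{sec:close}

\begin{theorem}\label{main}
Assume \eqref{rho}, and \eqref{H} in the strip case. Let $r,\delta>0$ with $r+\delta<R$. There are constants $C$ and $\sigma$, depending only on $n,\rho,K,\kappa,R$ and $r+\delta$, such that the following hold for $\Re u\ge\sigma$ and $\zeta\in Z_r$.
\begin{itemize}
\item[(i)] Each of the five series $F=a,b,\alpha,c,G$ is Borel summable. For every $N\ge0$ its sum satisfies
\begin{equation}\label{error}
\Bigl|F(u,\zeta)-\sum_{s=0}^{N-1}\frac{F_s(\zeta)}{u^{2s}}\Bigr|\le C\,\frac{(2N)!}{(\delta|u|)^{2N}}\,e^{\kappa d(\zeta)} .
\end{equation}
\item[(ii)] Let $a$, $\gamma_l$, $A$, $B$, $\cG$ be given by these sums through \eqref{model} and \eqref{ABG}. Then all $n+2$ fundamental solutions are given exactly by
\begin{equation}\label{rep}
w^{(j)}=\sum_{l=0}^{n-1}\gamma_l(u)\Bigl\{\Wi_l^{(j)}(u,\zeta;a)\,A(u,\zeta)+{\Wi_l^{(j)}}'(u,\zeta;a)\,B(u,\zeta)\Bigr\}+\cG(u,\zeta).
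\end{equation}
\item[(iii)] The map $Y\mapsto AY+BY'$ is a bijection from the solutions of $Y''=(u^2P+a)Y$ to those of $Lw=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $R'=r+\delta$ in Theorem~\ref{borel}. Since $\nu(t)=0$ for real $t$, the Laplace integrals converge for $\Re u\ge\omega+1$. Integrating by parts $2N$ times, we see that the difference in \eqref{error} equals
\[
u^{-2N}\Bigl\{F_N+\int_0^\infty e^{-ut}\,\partial_t^{2N}\hat F\,dt\Bigr\}.
\]
For $\zeta\in Z_r$ and $t\geq0$, apply Cauchy's inequality on the circle of radius $\delta$ about $t$. With \eqref{borelbound} this proves (i).

The expressions $E_1,E_2,E_3$ are polynomials in $u^{-2}$, the five series and their derivatives, and they vanish formally. Borel summation respects products and differentiation in $\zeta$, so they vanish for the sums. By \eqref{identity}, the right side of \eqref{rep} solves \eqref{ode}. On $\cL_j$ it is $\cO(e^{\kappa|\tau|})$ times a power of $1+|\tau|$, by (i) with $N=0$. For large $\sigma$ it therefore equals $w^{(j)}$, by the uniqueness in Section~\ref{sec:scorer}.

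The computation \eqref{identity} also shows that the map in (iii) takes solutions to solutions. It multiplies Wronskians by $A(A+B')-B(A'+QB)$. This quantity is thus constant in $\zeta$, and at $\zeta=0$ it is $1+\cO(u^{-2})$. It is nonzero if $\sigma$ is large.
\end{proof}

\begin{remark}
With $N=\lfloor\delta|u|/2\rfloor$, the bound \eqref{error} is $\cO(|u|^{1/2}e^{-\delta|u|+\kappa d})$. Subtracting two cases of \eqref{rep} gives exact connection formulas, because $a,\gamma_l,A,B,\cG$ do not depend on $j$. Other directions of $u$ are covered by rotating $\zeta$.
\end{remark}

For $n\ge2$ some growth at infinity must be expected. Indeed $P^{1/2}b_0$ is a primitive of $(\psi-a_0)/(2P^{1/2})$, which is unbounded in general. In the setting of \cite{D20} the exponential weight can be removed.

\begin{corollary}\label{simple}
Let $P=\zeta$. Suppose that in $Z_R$ (strip case) $\psi$ and $p$ are analytic, with $\psi=\cO((1+|\zeta|)^{-1/2-\eta})$ and $p=\cO((1+|\zeta|)^{\chi})$, where $0<\eta\le\frac12$ and $\chi\ge0$. Then \eqref{dunster} holds with the Borel sums $\gamma=u^{-4/3}c$, $\mathcal A=A$, $\mathcal B=u^{2/3}B$ and $\cG$. In \eqref{error}, the factor $e^{\kappa d}$ can be replaced by $1$ for $\alpha$ and $c$, by $(1+|\zeta|)^{-1/2}$ for $b$, and by $(1+|\zeta|)^{\chi-1}$ for $G$.
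\end{corollary}

\begin{proof}
The representation is \eqref{rep} with $n=1$. For the bounds, use the weight $(1+|\zeta|)^{-1/2-\eta}$ for $x$ and $(1+|\zeta|)^\chi$ for $y$. Lemma~\ref{cosine} used only that the weight is at least $(1+|\zeta|)^{-1}$ and varies by bounded factors on $D$ and on $\xi$-discs of radius $\delta_0$. It therefore still holds.

Now $a=0$, and \eqref{beta} gives $b=\cO(\zeta^{-1/2})$, $b'=\cO(\zeta^{-3/2})$ and $\alpha=\cO(1)$. Also $G=\cO(\zeta^{\chi-1})$ and $\psi'=\cO(\zeta^{-\eta})$. With these estimates, each term in the proof of Lemma~\ref{pert} is bounded in the new norms. The rest of the argument is unchanged.
\end{proof}

\subsection{Necessity of the hypothesis and the rate of divergence}

\begin{theorem}\label{converse}
In either case, let $\psi$ satisfy \eqref{H}, and let $p$ be analytic on $\overline D$. The following are equivalent.
\begin{itemize}
\item[(i)] For each $R'<R$, $p$ continues analytically to $Z_{R'}$ and is $\cO(e^{\kappa' d})$ there for some $\kappa'$.
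\item[(ii)] For each $R'<R$, $\hat G$ and $\hat c$ continue analytically to $D\times\{\nu(t)<R'\}$ and are uniformly $\cO(e^{\omega'|t|})$ there for some $\omega'$.
\end{itemize}
In the disc case, let $R_*$ be the largest number such that $p$ continues analytically to $Z_{R_*}$, and suppose that $R_*<R$. Then
\begin{equation}\label{hadamard}
\limsup_{s\to\infty}\Bigl\{\frac{\sup_D|G_s|+|c_s|}{(2s)!}\Bigr\}^{1/(2s)}=\frac1{R_*}.
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{borel} shows that (i) implies (ii). Assume (ii). In what follows we may decrease $R'$ slightly, and increase the exponential rates, finitely many times.

The series $a,b,\alpha$ do not depend on $p$, so Theorem~\ref{borel} applies to them. Let $h=(A+2B')c+Bc'$. By (ii), the functions $\hat h$ and $\hat h_t$ are analytic in $\Omega_{R'}$ and $\cO(e^{\omega'(d+|t|)})$ there. Put $V=G_0+\int_0^t\hat G\,dt$. The formal equation $E_3=0$ gives
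\[
PV_{tt}=V''-\psi V+\hat h_t,\qquad p=c_0-PV(\zeta,0).
\]
By \eqref{LG}, $U=P^{1/4}V$ satisfies
\[
U_{\xi\xi}-U_{tt}=\Xi:=\Phi U-P^{-3/4}\hat h_t ,
\]
with $\Phi$ as in \eqref{line}. We solve this with $\xi$ as the evolution variable.

Take a point with $\rho_1<|\zeta|\le\rho$, and normalise $\xi=0$ there. Suppose that $U_0(t)=U(0,t)$ and $U_1(t)=U_\xi(0,t)$ are analytic and of exponential type for $\nu(t)<R'$. Along a segment that starts at this point and lies in $|\zeta|>\rho_1$, the equation is equivalent to
\[
U(\xi,t)=\frac{U_0(t+\xi)+U_0(t-\xi)}2+\frac12\int_{t-\xi}^{t+\xi}U_1\,dt'
+\frac12\int_0^\xi\!\int_{t-\xi+\xi'}^{t+\xi-\xi'}\Xi(\xi',t')\,dt'\,d\xi' .
\]
In the double integral,
\[
\nu(\xi')+\nu(t')\le\nu(\xi)+\nu(t),\qquad |\xi'|+|t'|\le|\xi|+|t|.
\]
Also $\lambda\le\nu(\xi')$ and $d\le|\xi'|$ at the point $\xi'$, and $\Phi$ is bounded. So successive approximations converge when $\nu(\xi)+\nu(t)<R'$, the $i$th correction carrying a factor $(C|\xi|^2)^i/(2i)!$. This continues $U$ analytically to a neighbourhood of the segment, with $U=\cO(e^{\omega'(|\xi|+|t|)})$.

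Apply this first to short segments starting just inside $\Gamma$. It extends $V$, with its bound, to a slightly larger disc, and so supplies the data $U_0,U_1$ uniformly on $\Gamma$. Then apply it, with $t=0$, to the segment from $\Gamma$ to $\zeta$ that realises $\lambda(\zeta)<R'$. These segments vary continuously with $\zeta$, and their length exceeds $d(\zeta)$ by at most the length of $\Gamma$. Hence $V(\zeta,0)$, and with it $p$, continues to a single-valued function on $Z_{R'}$ with the growth stated in (i).

In the disc case, condition (ii) says that the left side of \eqref{hadamard} is at most $1/R$, and (i) says that $R_*\ge R$. Applying the equivalence to every smaller value of $R$ gives \eqref{hadamard}.
\end{proof}

Thus \eqref{hadamard} holds for each individual forcing term, and the domain $\nu(t)<R$ of the Borel transforms cannot be enlarged unless $p$ itself can be continued further.

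\subsection{Bounded domains}

The last theorem makes no assumption at infinity. It applies in particular to the solutions of \cite{D20}, whenever the segment in its statement lies in their domain of validity.

\begin{theorem}\label{local}
Assume \eqref{rho}, and \eqref{H} in the disc case, and let $u>0$. Let $w$ be any solution of \eqref{ode} with $|w|\le u^M$ on the segment $|\tau|<R$ of $\cL_j$, where $M\ge0$. Fix $0<T<R$, and let $N$ be the least integer with $2N-1\ge Tu$. Let $w_N$ be the right side of \eqref{rep}, with each of the five series replaced by its first $N$ terms. Then as $u\to\infty$
\[
w-w_N=\cO\bigl(u^Me^{-(T-\Delta)u}\bigr),\qquad\Delta=\sqrt6\,\rho^{1+n/2},
\]
uniformly in $\zeta\in\overline D$ and in $P$.
\end{theorem}

For $P=\zeta^n$ we may take $\rho$, and hence $\Delta$, as small as we please. The exponential rate at the turning point is then arbitrarily close to the one permitted by \eqref{hadamard}.

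\begin{proof}
Choose an integer $k$ so large that $\epsilon=T/k$ satisfies $R':=T+3\epsilon<R$. For $0\le\theta\le T$ replace each of the five series by
\[
F^\theta=F_0+\int_0^\theta e^{-ut}\hat F\,dt ,
\]
which is analytic and bounded in $Z_{R'-\theta}$ by Theorem~\ref{borel}. Let $w^\theta$ be the resulting right side of \eqref{rep}.

A product of two truncated integrals differs from the truncated integral of the convolution only by an integral over $t_1+t_2>\theta$, and this is $\cO(e^{-\theta u})$. Also $u^{-2}=\int_0^\theta te^{-ut}dt+\cO(e^{-\theta u})$. Consequently
\begin{equation}\label{residual}
E_1,\ E_2,\ E_3=\cO(e^{-\theta u})\qquad\text{in }Z_{R'-\theta-\epsilon/2}.
\end{equation}

Let $\theta_i=i\epsilon$ and $\ell_i=T+\epsilon-\theta_i$. We claim that, on $\cL_j$,
\begin{equation}\label{induct}
w-w^{\theta_i}=\cO(u^Me^{-\theta_iu})\qquad(|\tau|\le\ell_i,\ \ 0\le i\le k).
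\end{equation}
This is clear for $i=0$. Suppose it holds for some $i<k$. On $|\tau|\le\ell_i$ we have $w^{\theta_{i+1}}-w^{\theta_i}=\cO(e^{-\theta_iu})$, by the Lipschitz property in Section~\ref{sec:scorer}. So $U=P^{1/4}(w-w^{\theta_{i+1}})$ is $\cO(u^Me^{-\theta_iu})$ at $\tau=\pm\ell_i$. By \eqref{identity} and \eqref{residual},
\[
U_{\tau\tau}=(u^2+\Phi)U+\cO(e^{-\theta_{i+1}u}).
\]
Hence $|U|_{\tau\tau}\ge(u^2-C)|U|-Ce^{-\theta_{i+1}u}$ in the sense of distributions. The maximum principle yields
\[
|U(\tau)|\le Cu^Me^{-\theta_iu}e^{-u(\ell_i-|\tau|)}+Ce^{-\theta_{i+1}u},
\]
which is \eqref{induct} for $i+1$.

Next, in $Z_{2\epsilon}$ we have $|F_s|\le C(2s-1)!\,(T+\epsilon)^{-2s}$ for $s\geq1$. By the choice of $N$, the part $s\ge N$ of the series $\hat F$ is $\cO((t/T)^{Tu})$ for $0\le t\le T$. The same is true of the part $s<N$ for $t\ge T$. Therefore
\[
\Bigl|F^T-\sum_{s<N}F_su^{-2s}\Bigr|\le C\int_0^\infty e^{-ut}(t/T)^{Tu}dt=\cO(e^{-Tu}).
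\]
So for the partial sums $E_1,E_2,E_3$ are $\cO(e^{-Tu})$ in $Z_\epsilon$, and $w-w_N=\cO(u^Me^{-Tu})$ for $|\tau|\le\epsilon$. By the differential equation, $(w-w_N)'=\cO(u^{M+1}e^{-Tu})$ at $\zeta_j$.

Finally, $|P|\le q^2$ in $\overline D$, where $q^2=\frac32\rho^n$. Along the Euclidean chord from $\zeta_j$ to $\zeta\in\overline D$, Gronwall's inequality gives
\[
uq|Y|+|Y'|=\cO\bigl(ue^{uq|\zeta-\zeta_j|}\bigr),\qquad Y=\sum_l\gamma_l\Wi_l^{(j)}.
\]
By \eqref{identity}, $L(w-w_N)=\cO(ue^{-Tu+uq|\zeta-\zeta_j|})$. A second application of Gronwall's inequality gives $w-w_N=\cO(u^Me^{-Tu+uq|\zeta-\zeta_j|})$. Since $q|\zeta-\zeta_j|\le\Delta$, the theorem follows.
\end{proof}

\section{Two examples}\label{sec:ex}

\subsection{Turning point of order $n$}

Let $P=\zeta^n$, $\psi=0$ and $p=\sum p_k\zeta^k$. Then $a=0$, $A=1$ and $B=0$. From $L\zeta^k=k(k-1)\zeta^{k-2}-u^2\zeta^{k+n}$ we obtain the formal series
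\[
\gamma_l(u)=\sum_{s\ge0}\frac{p_{l+(n+2)s}}{u^{2s}}\prod_{i=1}^s\{l+(n+2)i-n\}\{l+(n+2)i-n-1\}.
\]
For $n=1$ the product is $(3s)!/(3^ss!)$, in agreement with the formula for polynomial forcing in \cite[Sect.~6.1]{D20}.

Take $p=1/(1-\zeta/\zeta_*)$, and let $\xi_*=2\zeta_*^{(n+2)/2}/(n+2)$. By Stirling's formula, the $s$th coefficient has modulus $(2s)!\,|\xi_*|^{-2s}$, up to a power of $s$. This is the rate given by \eqref{hadamard} as $\rho\to0$. By Theorems~\ref{main} and~\ref{converse}, the expansions are uniformly Borel summable near the turning point precisely when $\xi_*$ is not real.

\subsection{Two coalescing turning points}

Let $P=\zeta^2-z_0^2$ with $|z_0|\le\rho/\sqrt2$. Then $a$ does not depend on $\zeta$, and \eqref{scorer} is an inhomogeneous Weber equation. From \eqref{div} and \eqref{beta}, the leading coefficients are
\[
a_0=\frac1\pi\int_0^\pi\psi(z_0\cos\theta)\,d\theta,\qquad
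c_0=\frac{p(z_0)+p(-z_0)}2+\frac{p(z_0)-p(-z_0)}{2z_0}\,\zeta,\qquad
G_0=\frac{c_0-p}{\zeta^2-z_0^2}.
\]
Suppose, for instance, that $\psi$ is a polynomial of degree at most two and $p$ is a polynomial times the exponential of a linear function. Then \eqref{H} holds for every $R$. The four fundamental solutions are given exactly by \eqref{rep}, and \eqref{error} holds uniformly for complex $z_0$. This includes $z_0=0$, and also the values for which a Stokes line joins the two turning points.

\end{document}
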